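\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\usepackage[T1]{fontenc}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\BY}{{\mathcal B}(Y)}
\newcommand{\Nb}{{\mathscr N}^{b}}
\newcommand{\Pb}{{\mathscr P}^{b}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Global folds on cones without compactness,\\ and the optimal size of the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a positive operator with a spectral gap on an ordered Banach space. Let $N$ be an irreducible, increasing, strictly order convex map whose increments exceed those of $T$ by at most $b$. We prove that, for $b$ below an explicit multiple of the gap, $F=I-N$ is either a homeomorphism onto an open set or a proper downward global fold. This removes compactness, reflexivity, separability, smoothness, properness and the existence of linearizations from a theorem of Calanchi and Tomei. The bound on $b$ has the optimal order for every normal generating cone. We find the exact threshold in two settings: for arbitrary $T$ on $L^p$, where it is a constant of Cheeger type, and under the original hypotheses of Calanchi and Tomei.
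\end{abstract}

{\noindent\bf MSC-class:} 47H07, 47H11, 47H30, 35J65, 58K05.

\section{Introduction and main results}

Let $\lambda_1<\lambda_2$ be the first Dirichlet eigenvalues of a smooth bounded domain, with ground state $\phi_1>0$. Let $f$ be strictly convex and Lipschitz, with $\inf f'<\lambda_1<\sup f'<\lambda_2$. By the Ambrosetti-Prodi theorem (\cite{AP}, \cite{BP}), the Dirichlet problem for $-\Delta u-f(u)=g+s\phi_1$ has two solutions, one or none, according to whether $s$ is below, at or above a critical height. Calanchi and Tomei \cite{CT} found an abstract version in which positivity takes the place of self-adjointness. We first recall their setting.

Throughout, $Y$ is a real Banach space of dimension at least two, ordered by a closed, normal, generating cone $K$ with dual cone $K^*$. We write $k>0$ if $k$ is \emph{quasi-interior}, that is, $\ell(k)>0$ for all $\ell\in K^*\setminus\{0\}$. We write $\ell>0$ if the functional $\ell$ is positive on $K\setminus\{0\}$. Fix a positive operator $T\in\BY$ with spectral radius $r(T)=1$ and eigenvectors
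\[ T\phi=\phi>0,\qquad T^*\phi^*=\phi^*>0,\qquad \|\phi\|=\phi^*(\phi)=1 . \]
Set $\kappa=\|\phi^*\|\ge 1$, $W=\Ker\phi^*$ and $\Pi y=y-\phi^*(y)\phi$. The \emph{gap} of $T$ is
\[ \gamma=\inf\{\|w-Tw\| : w\in W,\ \|w\|=1\}. \]
An operator is \emph{r-special} if it is compact, has positive spectral radius and maps $K\setminus\{0\}$ to quasi-interior points. An r-special $T$ with $r(T)=1$ has such eigenvectors, and its gap is positive (\cite{CT}, Section 2.1).

A continuous map $F:Y\to Y$ is \emph{simple} if the preimage of each line $w+\RR\phi$ is a curve parameterized by $t=\phi^*(y)\in\RR$, along which the height $\phi^*\circ F$ is strictly monotone or strictly unimodal. It \emph{folds downwards} (upwards) if moreover all heights tend to $-\infty$ (to $+\infty$) as $|t|\to\infty$. We also use a coordinate free notion: $F$ is a \emph{downward global fold} if
\[ F(\Phi(w,t))=w+\big(h(w)-t^2\big)\phi \]
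for a homeomorphism $\Phi$ from $W\times\RR$ onto the domain of $F$ and a continuous function $h:W\to\RR$.

For $R,b>0$ and an r-special operator $S$, let
\[ \Pb=\{A+B : A,B\in\BY,\ \|A\|\le R,\ S\le AT\le T,\ B\ge0,\ \|B\|\le b\}. \]
The hypotheses of \cite{CT} on a map $P:Y\to Y$ are the following.
\begin{itemize}
\item[(r-H)] $P(y)-P(z)=G(y,z)(y-z)$, with \emph{linearizations} $G(y,z)\in\Pb$.
\item[(r-Conv)] $G(y_1,z_1)-G(y_2,z_2)$ preserves $K\setminus\{0\}$ whenever $y_1>z_1$, $y_2>z_2$, $y_1\ge y_2$, $z_1\ge z_2$, and $y_1>y_2$ or $z_1>z_2$.
\end{itemize}
Their smooth versions (r-Hs) and (r-Convs) require that $P$ be $C^1$ with $DP(y)\in\Pb$, and that $DP(y)-DP(z)$ preserve $K\setminus\{0\}$ for $y>z$. They imply the former ones (\cite{CT}, Section 2.7).

\begin{theo}[Calanchi-Tomei, Theorem 3 in \cite{CT}]\label{theo:CT}
Let $Y$ be separable and reflexive, let $T$ be r-special and set $F=I-P\circ T$. The following holds if $b$ is small enough.

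\noindent(1) If (r-H) holds and $r(G(Ty,Tz)T)$ is never $1$, then $F$ is a homeomorphism onto its image.

\noindent(2) Under (r-H) and (r-Conv), $F$ is simple.

\noindent(3) If moreover $F$ is proper, it is a homeomorphism, or folds upwards or downwards.

\noindent(4) Under (r-Hs) and (r-Convs), $F$ folds downwards if it has a critical point.
\end{theo}

The admissible $b$ comes from a compactness argument, so it is not quantified and may depend on $R$ and $S$. Smallness is also assumed in the exact multiplicity theorems for elliptic operators in non-divergence form, due to Sirakov, Tomei and Zaccur \cite{STZ} for linear operators and to Pasinato and Sirakov \cite{PS} for Bellman operators. Noncompact operators were treated by Calanchi, Tomei and Zaccur \cite{CTZ}, for cones with interior and $C^1$ perturbations whose Jacobians are close in norm to a multiple of the identity. Section 3 of \cite{CT} treats noncompact self-adjoint operators with symmetric linearizations.

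We ask which hypotheses of Theorem \ref{theo:CT} are needed, and how large $b$ may be. From now on the norm is \emph{regular}:
\[ \|y\|=\inf\{\|p\| : -p\le y\le p\}. \]
Lattice norms are regular. For any other norm, the right hand side defines an equivalent regular norm, since $K$ is normal and generating. The size of the positive part of $y$ is measured by
\[ d(y)=\inf\{\|p\| : p\ge0,\ p\ge y\}, \]
which equals $\|y^+\|$ in a Banach lattice. Let $\Nb$ be the set of all maps $N:Y\to Y$ such that
\[ N(y+k)\ge N(y),\qquad d\big(N(y+k)-N(y)-Tk\big)\le b\|k\|\qquad (y\in Y,\ k\in K). \]
The second condition is one-sided: the increments of $N$ may be much smaller than those of $T$. If $Y$ is a Banach lattice, define
\[ \beta(T)=\inf\Big\{\max_{i=1,2}\|(u_i-Tu_i)^+\| \ :\ u_1\wedge u_2=0,\ \|u_1\|=\|u_2\|=1\Big\}. \]
Finally, let $b_*$ be the infimum of the numbers $b$ for which $HTv=v$ for some $H\in\Pb$ and $v\notin K\cup(-K)$. (The operator norms in $\Pb$ may refer to any equivalent norm of $Y$.)

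We consider three alternative bounds on $N$.
\begin{itemize}
\item[(H-gap)] $N\in\Nb$ with $b\le c_0\kappa^{-7}\gamma$, where $c_0=10^{-15}$.
\item[(H-lat)] $Y$ is a Banach lattice and $N\in\Nb$ with $b<\beta(T)$.
\item[(H-r)] $Y$ and $T$ are as in Theorem \ref{theo:CT}, $N=P\circ T$, and (r-H) holds with $b<b_*$.
\end{itemize}
We also use two qualitative properties.
\begin{itemize}
\item[(Irr)] $N(y+k)-N(y)\ge Sk$ for all $y\in Y$, $k\in K$, where $S\in\BY$ is positive and irreducible: for nonzero $k\in K$ and $\ell\in K^*$, some $\ell(S^nk)$ is positive.
\item[(Conv)] $N(y+k)+N(y-k)-2N(y)\in K\setminus\{0\}$ for all $y\in Y$, $k\in K\setminus\{0\}$.
\end{itemize}

\begin{theo}\label{theo:main}
Suppose $\gamma>0$. Let $N$ satisfy (Irr), (Conv) and one of (H-gap), (H-lat), (H-r). Set $F=I-N$.

\smallskip
\noindent(1) A point has at most two preimages under $F$, and they are ordered.

\smallskip
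\noindent(2) If $F$ is injective, it is a homeomorphism onto an open set. Otherwise $F$ is proper and is a downward global fold.

\smallskip
\noindent(3) The second case occurs if $F$ has a noninvertible G\^ateaux derivative at some point.

\smallskip
\noindent(4) Under (H-gap), $y\mapsto(\Pi F(y),\phi^*(y))$ is a bilipschitz homeomorphism from $Y$ onto $W\times\RR$. The map $F$ is simple, and it folds downwards unless it is injective.
\end{theo}

\begin{theo}\label{theo:sharp}
In each of the following situations there is a smooth map $N$ satisfying (Irr) and (Conv) such that $I-N$ is constant along a regular curve.

\smallskip
\noindent(1) $b>4\kappa\gamma$, where $\gamma=0$ is allowed, and $N\in\Nb$.

\smallskip
\noindent(2) $Y=L^p$ with $1\le p\le\infty$, $b>\beta(T)$, and $N\in\Nb$.

\smallskip
\noindent(3) $Y$ and $T$ are as in Theorem \ref{theo:CT}, $b>b_*$, and $N=P\circ T$, where $P$ satisfies (r-Hs) and (r-Convs).
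\end{theo}

Theorem \ref{theo:main} contains Theorem \ref{theo:CT}. Indeed, under (r-H) the increments of $N=P\circ T$ lie between $Sk$ and $Tk+BTk$. Hence (Irr) holds and, in the regular norm, $N\in{\mathscr N}^{b\|T\|}$. Hypothesis (r-Conv) with $y_1=T(y+k)$, $z_1=y_2=Ty$, $z_2=T(y-k)$ gives (Conv). Items (2)--(4) of Theorem \ref{theo:CT} follow, and item (1) is recovered in Section \ref{sec:domain}. The bound on $b$ does not involve $R$ or $S$. Properness becomes a conclusion, and upward folds do not occur.

Together, the two theorems show that some $b>0$ is admissible for $\Nb$ if and only if $\gamma>0$. The threshold then lies between $c_0\kappa^{-7}\gamma$ and $4\kappa\gamma$; we have not tried to optimize these factors. It equals $\beta(T)$ on $L^p$, and for the class of \cite{CT} it equals $b_*$. We do not decide the endpoint cases, nor the exact threshold of $\Nb$ outside $L^p$. Item (4) does not extend to the whole range (H-lat), as an example in Section \ref{sec:sharp} shows. For Markov operators on $L^2$, $\gamma$ is the singular value gap studied by Chatterjee \cite{Ch}. The definition of $\beta(T)$ is modeled on the description of $\lambda_2$ by partitions into two sets (see \cite{CTV}).

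\medskip
The proof runs as follows. Each bound on $N$ yields the same three estimates on differences of $F$ (Proposition \ref{prop:est}). For a general cone we obtain them by comparing a nonlinear resolvent with a rank one operator. One of the estimates replaces compactness and gives invariance of domain. For this we adapt the $0$-epi maps of Furi, Martelli and Vignoli \cite{FMV} and the fundamental set technique used for such maps by V\"ath \cite{V}. The other two support a sweeping argument, an abstract relative of the sliding method of Berestycki and Nirenberg \cite{BN}. It gives a comparison principle, of a kind familiar for order convex maps \cite{Am}, and properness. The fold is then assembled by connectedness. As in \cite{PS}, where degree theory is used, solutions are counted without fibers. Section \ref{sec:sharp} proves Theorem \ref{theo:sharp}. Section \ref{sec:ex} contains examples, including an Ambrosetti-Prodi theorem up to $\lambda_2$ for nonlocal, nonvariational nonlinearities.

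\section{Proof of Theorem \ref{theo:main}}

In this section $\gamma>0$.

\subsection{Cones and the basic estimates}

The function $d$ is sublinear and increasing, vanishes exactly on $-K$, and satisfies $d(y)\le\|y\|\le d(y)+d(-y)$. Thus $d(k)=\|k\|$ on $K$. For a positive operator $A$ we have $d(Ay)\le\|A\|d(y)$, and similarly $\phi^*(y)\le\kappa\, d(y)$. For $\lambda>0$, the resolvent $R_\lambda=((1+\lambda)I-T)^{-1}$ is positive and decreases with $\lambda$.

\begin{lemma}\label{lem:basic}
(i) An increasing map $N$ with $\|N(y+k)-N(y)\|\le L\|k\|$ for $y\in Y$, $k\in K$ is $L$-Lipschitz.

\noindent(ii) If $q>0$, then $d(y-nq)\to0$ as $n\to\infty$, for every $y\in Y$.

\noindent(iii) If $\rho\ge0$ is sublinear, $a\ge0$ and $s>0$, then $\rho(v)\le\rho(v-a\phi)+\frac as\rho(v+s\phi)$.

\noindent(iv) If $0<\lambda\le\gamma/2$, then $\|R_\lambda y-\lambda^{-1}\phi^*(y)\phi\|\le4\kappa\|y\|/\gamma$.
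\end{lemma}

\begin{proof}
(i) If $\pm(y-z)\le p$ and $m=(y+z-p)/2$, then $y$ and $z$ lie between $m$ and $m+p$. Hence $\pm(N(y)-N(z))\le N(m+p)-N(m)$.

(ii) The convex cone $\RR^+q-K$ is dense, since a functional which is nonpositive on it belongs to $K^*$ and vanishes at $q$.

(iii) Apply $\rho$ to $(1+\frac as)v=(v-a\phi)+\frac as(v+s\phi)$.

(iv) The vector in question is $R_\lambda\Pi y$. We have $\|\Pi\|\le2\kappa$, and $R_\lambda$ preserves $W$, where its norm is at most $1/(\gamma-\lambda)$.
\end{proof}

By (i), $\|R_\lambda\|$ decreases with $\lambda$, and maps in $\Nb$ are $(\|T\|+b)$-Lipschitz. We write $L$ for a Lipschitz constant common to all maps $N$ allowed by the hypothesis in force.

\begin{prop}\label{prop:est}
Assume (H-gap), (H-lat) or (H-r). There are $C\ge1$ and $\eta>0$, depending on $b$ but not on $N$, such that for all $y,z\in Y$ the differences $v=y-z$ and $g=F(y)-F(z)$ satisfy:
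\begin{itemize}
\item[(E1)] $d(v)\le C\,d(g)$ or $d(-v)\le C\,d(-g)$;
\item[(E2)] if $d(v+s\phi)\le\eta s$ for some $s>0$, then $d(v)\le C\,d(g)$;
\item[(E3)] $\|v\|\le C\,(\|g\|+|\phi^*(v)|)$.
\end{itemize}
Under (H-gap), we also have
\begin{itemize}
\item[(E4)] $\|v\|\le C\,(\|\Pi g\|+|\phi^*(v)|)$.
\end{itemize}
\end{prop}

The next three subsections prove this proposition.

\subsection{Hypothesis (H-gap): a nonlinear resolvent}

Set $\theta=10^{-3}$, $\eps=\theta/\kappa$ and $\lambda=\gamma\eps^2/(8\kappa)$. Lemma \ref{lem:basic}(iv) and the inequality $b\le\gamma\theta^4/(128\kappa^7)$ give
\begin{equation}\label{eq:res}
\|\lambda R_\lambda y-\phi^*(y)\phi\|\le\tfrac12\eps^2\|y\|,\qquad \|R_\lambda\|\le\frac{2\kappa}{\lambda},\qquad b\|R_\lambda\|\le\frac{\eps^2}{8\kappa}.
\end{equation}

\begin{lemma}\label{lem:res}
The map $F+\lambda I$ has an increasing inverse $J_\lambda$, and $E(x)=J_\lambda(\lambda x)$ satisfies
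\[ d\big(E(x+k)-E(x)-\phi^*(k)\phi\big)\le\eps^2\|k\|\qquad(x\in Y,\ k\in K). \]
\end{lemma}

\begin{proof}
For large $\mu$, the map $y\mapsto(N(y)+x)/(1+\mu)$ is a contraction, increasing in $x$ and $y$. So $J_\mu=(F+\mu I)^{-1}$ exists and is increasing. Suppose this is true for some $\mu\ge\lambda$. Put $y=J_\mu(x)$ and $j=J_\mu(x+k)-y\in K$. Then $R_\mu^{-1}j-k=N(y+j)-N(y)-Tj$, so
\begin{equation}\label{eq:j}
d(j-R_\mu k)\le b\|R_\lambda\|\,\|j\| .
\end{equation}
It follows that $\|j\|\le2\|R_\lambda\|\|k\|$, and $J_\mu$ is $(4\kappa/\lambda)$-Lipschitz. For $0\le\mu-\mu'\le\lambda/(8\kappa)$, the map $y\mapsto J_\mu(x+(\mu-\mu')y)$ is therefore a contraction, increasing in $x$ and $y$. Its fixed point is $J_{\mu'}(x)$. We reach $\mu=\lambda$ in finitely many steps. Now use (\ref{eq:j}) with $\lambda k$ in place of $k$, together with $\|j\|\le4\kappa\|k\|$ and (\ref{eq:res}).
\end{proof}

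We introduce two increasing sublinear functions, which play the roles of the $L^1$ and $L^\infty$ norms of the positive part:
\[ \rho(y)=\inf_{p\ge0,\ p\ge y}\big(\phi^*(p)+\eps\|p\|\big),\qquad \sigma(y)=\min_{a\ge0}\big(a+\eps^{-1}d(y-a\phi)\big). \]
We have $\rho\le2\kappa d$, $\rho(\phi)\le1+\theta$, $d\le\sigma\le d/\eps$, $\phi^*\le\sigma$ and $\sigma(\phi)=1$. In particular $[y]=\max\{\sigma(y),\sigma(-y)\}$ is an equivalent norm. If $\sigma(y)\le a$, then $d(y-a\phi)\le\eps a$. Hence
\begin{equation}\label{eq:g2}
\sigma(y)\le a\quad\Longrightarrow\quad\rho(y-s\phi)\le2\theta a+(1+\theta)(a-s)^+\quad(s\in\RR),
\end{equation}
and so $\rho\le2\sigma$. If $p$ is admissible in the definition of $\rho(-y)$, then $y+p$ is admissible for $\rho(y)$. Hence
\begin{equation}\label{eq:g3}
\rho(y)\le\phi^*(y)+\theta\|y\|+\rho(-y).
\end{equation}
Finally, $E(x)\le E(x'+p)$ when $p\ge x-x'$, so Lemma \ref{lem:res} yields
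\begin{equation}\label{eq:key}
\sigma\big(E(x)-E(x')\big)\le\rho(x-x').
\end{equation}

\medskip
\noindent{\bf Proof of Proposition \ref{prop:est} under (H-gap):}
Replacing $N$ by $N(z+\cdot)-N(z)$, we assume $z=0$ and $N(0)=0$. Set
\[ \tg=g/\lambda,\qquad x=v+\tg,\qquad X=[x],\qquad t=\phi^*(x). \]
Then $E(0)=0$, $E(x)=v$, $|t|\le X$ and $\|x\|\le2X$. The substitution $N\mapsto-N(-\,\cdot)$ preserves $\Nb$ and changes the signs of $v,g,x,t$; we refer to it as symmetry. By (\ref{eq:key}),
\begin{equation}\label{eq:vx}
\sigma(\pm v)\le\rho(\pm v)+\rho(\pm\tg),\qquad\sigma(\pm x)\le\rho(\pm v)+3[\tg].
\end{equation}

We first show that $v$ is close to $t\phi$ as measured by $\rho$. Let $m=\sigma(x)\le X$ and $p=E(m\phi)\in K$. From (\ref{eq:g2})--(\ref{eq:key}),
\[ \sigma(p)\le(1+\theta)m,\qquad\sigma(v-p)\le2\theta X,\qquad\sigma(p-v)\le m-t+5\theta X . \]
In particular $\|p\|\le2X$, and (\ref{eq:vx}) gives
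\[ m\le\rho(p)+\rho(v-p)+3[\tg]\le\phi^*(p)+6\theta X+3[\tg]. \]
By (\ref{eq:g2}), $\rho(p-m\phi)\le4\theta X$, so (\ref{eq:g3}) gives $\rho(m\phi-p)\le13\theta X+3[\tg]$. By (\ref{eq:g2}) again, $\rho(p-v-(m-t)\phi)\le12\theta X$. Adding the last two bounds and using symmetry,
\begin{equation}\label{eq:close}
\rho\big(\pm(v-t\phi)\big)\le25\theta X+3[\tg].
\end{equation}
With (\ref{eq:vx}) this gives $X\le2|t|+25\theta X+6[\tg]$. Therefore
\begin{equation}\label{eq:X}
X\le3|t|+7[\tg],\qquad[v]\le3|\phi^*(v)|+11[\tg],
\end{equation}
which proves (E3).

Let $a=\sigma(v)$, and suppose $\rho(v+s\phi)\le s/4$ for some $s>0$. Lemma \ref{lem:basic}(iii) and (\ref{eq:g2}) give $\rho(v)\le a/2$, and then $a\le2\rho(\tg)$ by (\ref{eq:vx}). Thus
\begin{equation}\label{eq:E2}
\rho(v+s\phi)\le s/4\quad\Longrightarrow\quad d(v)\le4\kappa\,d(\tg).
\end{equation}
This proves (E2) with $\eta=1/(8\kappa)$.

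If $\theta X\le[\tg]$, then $\|v\|$ is bounded by a fixed multiple of $\max\{d(g),d(-g)\}$, and (E1) holds. Otherwise $0<X\le4|t|$ by (\ref{eq:X}), and the right hand side of (\ref{eq:close}) is at most $112\,\theta|t|\le|t|/4$. Then (\ref{eq:E2}) applies to $v$ if $t<0$, and to $-v$ if $t>0$. This proves (E1).

For (E4), write $\tg=\Pi\tg-c\phi$, with $c\ge0$ by symmetry. By (\ref{eq:key}) and (\ref{eq:g2}),
\[ a\le\rho(x)\le2\theta a+(1+\theta)(a-c)^++2[\Pi\tg]. \]
If $c\le a$, then $c\le3\theta a+2[\Pi\tg]$. Thus $[\tg]\le3\theta[v]+3[\Pi\tg]$, and (E4) follows from (\ref{eq:X}). If $c>a$, then $d(v)\le a\le3[\Pi\tg]$, while
\[ \lambda c=\phi^*(N(v))-\phi^*(v)\le\kappa L\,d(v)+|\phi^*(v)| . \]
Again (E4) follows from (\ref{eq:X}). \qed

\subsection{Hypothesis (H-lat): slow vectors}

\noindent{\bf Proof of Proposition \ref{prop:est} under (H-lat):}
Fix $b_1\in(b,\beta(T))$. Call $u\in K$ \emph{slow} if $d(u-Tu)<b_1\|u\|$. Two slow vectors are never disjoint, and every $u\in K$ near $\phi$ is slow. The vector $g^++N(z+v^+)-N(z)$ dominates both $0$ and $v$, hence $v^+$. Therefore
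\[ d(v^+-Tv^+)\le b\|v^+\|+\|g^+\| . \]
So $d(v)\le d(g)/(b_1-b)$ unless $v^+$ is slow. Exchanging $y$ and $z$ gives the same statement for $-v$, $-g$ and $v^-$. This proves (E1).

Suppose $d(v+s\phi)\le\eta s$. The vector $u=\phi\wedge(v^-/s)$ is disjoint from $v^+$, and $0\le\phi-u\le(\phi+v/s)^+$. Thus $\|\phi-u\|\le\eta$. If $\eta$ is small, $u$ is slow and $v^+$ is not. This proves (E2).

We claim that there is $c>0$ with $\phi^*(u)\ge c\|u\|$ for all slow $u$. Let $u$ be a slow unit vector with $\phi^*(u)\le\lambda^2$, where $0<\lambda\le\min\{1,\gamma/2\}$. Set
\[ f=(u-Tu)^+\le u,\qquad u'=R_\lambda(f+\lambda u)\ge u,\qquad w=u'-\sqrt\lambda\,\phi . \]
Then $\phi^*(u')\le2\lambda$, and $\|u'\|\le2+8\kappa/\gamma$ by Lemma \ref{lem:basic}(iv). The vector $w-Tw=f+\lambda(u-u')$ lies between $-\lambda u'$ and $f$. Hence $w^+-Tw^+\le f$ and $w^--Tw^-\le\lambda u'$. Also $\|w^+\|\ge1-\sqrt\lambda$ and $\kappa\|w^-\|\ge\sqrt\lambda-2\lambda$. For small $\lambda$ we obtain
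\[ \beta(T)\le\max\Big\{\frac{b_1}{1-\sqrt\lambda}\ ,\ \frac{\kappa\lambda(2+8\kappa/\gamma)}{\sqrt\lambda-2\lambda}\Big\}<\beta(T), \]
and the claim follows.

For (E3), we may assume that $v^-$ is not slow, so that $\|v^-\|\le\|g\|/(b_1-b)$. Either $v^+$ obeys the same bound, or it is slow and $c\|v^+\|\le|\phi^*(v)|+\kappa\|v^-\|$. \qed

\subsection{Hypothesis (H-r): weak limits}

\noindent{\bf Proof of Proposition \ref{prop:est} under (H-r):}
We prove the estimates for all $v\in Y$ and $g=v-HTv$, where $H=A+B\in\Pb$.

Let $\omega>0$. The convergence in Lemma \ref{lem:basic}(ii) is uniform on compact sets. So there is $n$ with $d(Te-n\|e\|\phi)\le\omega\|e\|$ for all $e\in Y$. Suppose $d(v+s\phi)\le\eta s$. Take $e\ge0$ with $e\ge v$, and let $m=\|e\|$. Then $d(Tv-mn\phi)\le m\omega$ and $d(Tv+s\phi)\le\|T\|\eta s$. By Lemma \ref{lem:basic}(iii), $d(Tv)\le m(\omega+n\|T\|\eta)$. Since $0\le AT\le T$, we have $v\le Te+BTv+g$. Using Lemma \ref{lem:basic}(iii) again,
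\[ d(v)\le m\big(\omega+\|B\|(\omega+n\|T\|\eta)+n\eta\big)+d(g). \]
Choose first $\omega$ and then $\eta$ so that the factor of $m$ is at most $1/2$. Letting $m\to d(v)$ gives (E2).

The rest is a weak compactness argument as in \cite{CT}. Suppose that (E1) or (E3) fails for every $C$. Then there are $H_j\in\Pb$ and unit vectors $v_j$ which violate it with $C=j$, and $g_j=v_j-H_jTv_j\to0$. Since $Y$ is separable and reflexive, we may assume that $v_j\to v$ weakly and that $H_j\to H\in\Pb$ in the weak operator topology. By compactness of $T$, $v_j-H_jTv\to0$ in norm. Thus $v\ne0$ and $v=HTv$. As $b<b_*$, we may assume $v\le0$ after a change of sign. Then $\phi^*(v_j)\to\phi^*(v)\neq0$, so $v_j$ cannot violate (E3) for large $j$. Moreover $H_jTv\le Sv$ and $-Sv>0$. By Lemma \ref{lem:basic}(ii), $d(Sv+s\phi)\le\eta s/2$ for some $s>0$. So (E2) applies to $v_j$ for large $j$, and $v_j$ cannot violate (E1) either. \qed

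\subsection{Invariance of domain and adapted coordinates}\label{sec:domain}

This subsection uses neither (Irr) nor (Conv).

\begin{prop}\label{prop:domain}
Assume (H-gap), (H-lat) or (H-r). If $F$ is injective on an open set $\cU$, then $F(\cU)$ is open.
\end{prop}

\begin{proof}
Under (H-r), $N$ is a compact map and this is Schauder's theorem. In the other cases, let $D$ be a closed ball centered at $0$, and let $\cG$ be the convex set of maps $I-N$, $N\in\Nb$, restricted to $D$. It contains $I$ and is stable under addition of constants. Let $\chi$ be the Kuratowski measure of noncompactness; see \cite{De} for its properties and for the theorems of Schauder, Dugundji and Borsuk. By (E3),
\[ \chi(A)\le C\chi(G(A))\qquad(A\subset D,\ G\in\cG). \]
In particular the maps in $\cG$ are proper. Call a bounded continuous map $Q:D\to Y$ \emph{small} if $\chi(Q(A))\le\chi(A)/(2C)$ for all $A\subset D$.

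\smallskip
\emph{Step 1. For $G\in\cG$ and small $Q$, there is an odd continuous map $\pi:Y\to Y$ with compact range such that $G(x)=\pi(Q(x))$ implies $G(x)=Q(x)$.}

Let $U_0$ be the closed convex hull of $\pm Q(D)$, and let $U_{n+1}$ be that of $\{0\}\cup\pm Q(G^{-1}(U_n))$. These sets decrease, and $\chi(U_{n+1})\le\chi(U_n)/2$. Their intersection $U$ is compact, convex and symmetric, and $G(x)\in U$ implies $Q(x)\in U$. By Dugundji's theorem, there is a retraction of $Y$ onto $U$. Its odd part $\pi$ is again a retraction onto $U$, and has the required property.

\smallskip
Call $G\in\cG$ \emph{essential} if $G(x)=Q(x)$ has a solution in $D$ for every compact $Q$ vanishing on $\partial D$. By Step 1, the same then holds for small $Q$ vanishing on $\partial D$.

\smallskip
\emph{Step 2. An odd map $I-N\in\cG$ is essential.}

Consider the statement that $x-\tau N(x)=Q(x)$ has a solution for every compact $Q$ which is odd on $\partial D$. For $\tau=0$ it is Borsuk's theorem. If it holds for some $\tau\in[0,1]$, then by Step 1 it extends to small maps which are odd on $\partial D$. These include $Q+(\tau'-\tau)N$ for $|\tau'-\tau|\le1/(2CL)$. So it holds for such $\tau'$, and eventually for $\tau=1$.

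\smallskip
\emph{Step 3. Let $G,G'\in\cG$, and suppose that no map in the segment joining them has a zero on $\partial D$. If $G$ is essential, so is $G'$.}

Subdividing the segment, we may assume that $\Delta=G-G'$ is $1/(2C)$-Lipschitz. Let $Q$ be compact and vanish on $\partial D$. The set
\[ Z=\{x\in D: G(x)=Q(x)+\tau\Delta(x)\ \hbox{for some}\ \tau\in[0,1]\} \]
is closed and misses $\partial D$. Take a continuous $\mu:D\to[0,1]$ equal to $1$ on $Z$ and to $0$ on $\partial D$. The map $Q+\mu\Delta$ is small and vanishes on $\partial D$, so it agrees with $G$ at some $x$. Then $x\in Z$, $\mu(x)=1$ and $G'(x)=Q(x)$.

\smallskip
Now let $z+D\subset\cU$. The maps
\[ G_s(x)=F(z+(1-s)x)-F(z-sx),\qquad0\le s\le1/2, \]
belong to $\cG$, since an increment of $I-G_s$ along $k$ is the sum of increments of $N$ along $(1-s)k$ and $sk$. They are proper, have no zeros on $\partial D$, and depend continuously on $s$ in the uniform norm. Hence $\|G_s\|\ge\delta$ on $\partial D$, for some $\delta>0$ independent of $s$. Since $G_{1/2}$ is odd, Step 2 and finitely many applications of Step 3 show that $G_0-g$ is essential whenever $\|g\|<\delta$. Taking $Q=0$ gives $F(z)+g\in F(\cU)$.
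\end{proof}

This recovers Theorem \ref{theo:CT}(1) for all $b<b_*$. If $F(y)=F(z)$ with $y\ne z$, then by (E1) the r-special operator $G(Ty,Tz)T$ has a nonzero fixed vector in $K$, so its spectral radius is $1$. When this is excluded, $F$ is injective, hence open.

\begin{prop}\label{prop:adapted}
Under (H-gap), $\Psi(y)=(\Pi F(y),\phi^*(y))$ is a bilipschitz homeomorphism from $Y$ onto $W\times\RR$.
\end{prop}

\begin{proof}
For $\tau\in[0,1]$, let $\Psi_\tau$ be the corresponding map for $\tau N\in\Nb$. By (E4), the maps $\Psi_\tau$ are uniformly bilipschitz onto their images, and $\Psi_0$ is onto. If $\Psi_\tau$ is onto and $|\tau'-\tau|$ is below a fixed constant, then $\Psi_{\tau'}\circ\Psi_\tau^{-1}-I$ is a contraction, so $\Psi_{\tau'}$ is onto.
\end{proof}

\subsection{Hypotheses (Irr) and (Conv): sweeping}

From now on we assume all the hypotheses of Theorem \ref{theo:main}.

\begin{lemma}\label{lem:sweep}
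Let $p\in K\setminus\{0\}$, and let $\eps>0$ be small, depending on $p$. Let $z\in Y$, and let $y(t)$ be continuous on an interval of positive numbers $t$, with
\begin{equation}\label{eq:sub}
d\big(F(y(t))-F(z)+tp\big)\le\eps t\qquad\hbox{for all }t.
\end{equation}
Then the inequality
\begin{equation}\label{eq:below}
d(y(t)-z)\le C\eps t
\end{equation}
holds either for all $t$ in the interval or for none.
\end{lemma}

\begin{proof}
Write $y=y(t)$, $v=y-z$ and $g=F(y)-F(z)$. By continuity, it suffices to show that $d(v)<2C\eps t$ implies (\ref{eq:below}). Scaling $S$ down, we assume $\|S\|\le1/2$. Irreducibility gives $q=(I-S)^{-1}p>0$. Fix $n\ge 1$ with $d(\phi-nq)\le\eta/2$.

Take $e\ge0$ with $e\ge v$ and $\|e\|\le2C\eps t$. By (Irr), $N(z+e)-N(y)\ge S(e-v)\ge-Sv$. Hence
\[ v-Sv\le g+N(z+e)-N(z),\qquad d(v-Sv+tp)\le(1+2CL)\eps t . \]
Applying the positive operator $(I-S)^{-1}$, we get $d(v+tq)\le2(1+2CL)\eps t$. For $s=t/n$ and small $\eps$, it follows that
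\[ d(v+s\phi)\le d(v+tq)+s\,d(\phi-nq)\le\eta s . \]
By (E2), $d(v)\le Cd(g)\le C\eps t$.
\end{proof}

Call $y$ \emph{stable} if $F(y+u)\ge F(y)$ for some $u\in K\setminus\{0\}$, and \emph{unstable} if $F(y-u)\ge F(y)$ for some $u\in K\setminus\{0\}$. Halving $u$ and using (Conv), we find for a stable point $y_1$, or an unstable point $y_2$, vectors $u_i,p_i\in K\setminus\{0\}$ with
\[ F(y_1+u_1)-F(y_1)=p_1,\qquad F(y_2-u_2)-F(y_2)=p_2 . \]
By (Conv) and continuity, $t\mapsto\ell(F(x+tu))$ is concave for $\ell\in K^*$ and $u\in K$. Therefore
\begin{equation}\label{eq:conc}
F(x\mp tu)\le F(x)-t\big(F(x\pm u)-F(x)\big)\qquad(x\in Y,\ u\in K,\ t\ge0).
\end{equation}

\begin{prop}\label{prop:local}
(i) If $x$ is sufficiently close to a stable point $y_1$, then $F(x)\le F(z)$ implies $x\le z$, for all $z\in Y$.

\noindent(ii) If $x$ is sufficiently close to an unstable point $y_2$, then $F(x)=F(z)$ implies $z\le x$, for all $z\in Y$.

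\noindent(iii) If there are both stable and unstable points, then $F$ is proper.
\end{prop}

In particular, $F$ is injective near each stable or unstable point.

\begin{proof}
Take $\eps$ as in Lemma \ref{lem:sweep} for the relevant $p_i$. In (ii) and (iii), require also $C\eps<\|u_2\|$. Then, for any $x$ and $z$ and all large $t$, (\ref{eq:below}) holds for $y(t)=x-tu_1$ and fails for $y(t)=x+tu_2$.

(i) Suppose $\|F(x+u_1)-F(x)-p_1\|\le\eps$. By (\ref{eq:conc}), $y(t)=x-tu_1$ satisfies (\ref{eq:sub}) on $(0,\infty)$. So (\ref{eq:below}) holds for all $t>0$. Let $t\to0$.

(ii) Suppose $\|F(x-u_2)-F(x)-p_2\|\le\eps$. Now $y(t)=x+tu_2$ satisfies (\ref{eq:sub}), so (\ref{eq:below}) fails for all $t>0$. This excludes the first alternative of (E1) for the pair $y(t),z$. Thus $d(z-y(t))\le C\|F(z)-F(y(t))\|$. Let $t\to0$.

(iii) Let $z\in Y$ and $t_0=(1+\|F(z)-F(y_1)\|+\|F(z)-F(y_2)\|)/\eps$. By (\ref{eq:conc}), the rays $y_1-tu_1$ and $y_2+tu_2$ satisfy (\ref{eq:sub}) on $[t_0,\infty)$, with $p_1$ and $p_2$ respectively. Arguing as in (i) and (ii), we obtain
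\[ d(y_1-t_0u_1-z)\le C\eps t_0,\qquad d(z-y_2-t_0u_2)\le C\|F(z)-F(y_2+t_0u_2)\| . \]
Hence $\|z\|\le d(z)+d(-z)\le C'(1+\|F(z)\|)$, with $C'$ independent of $z$. If $F(z_j)$ converges, then $\phi^*(z_j)$ converges along a subsequence, along which $z_j$ is Cauchy by (E3).
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:main}(1):}
By (E1), points with the same image are ordered. Of two distinct such points, the lower is stable and the upper is unstable. Of three, the middle one would be stable, and hence below the lowest by Proposition \ref{prop:local}(i). \qed

\subsection{From properness to the fold}

\begin{prop}\label{prop:fold}
If there are both stable and unstable points, then $F$ is a downward global fold.
\end{prop}

\begin{proof}
By Proposition \ref{prop:local}, $F$ is proper. Let $\cO$ be the image of the set of stable points.

\smallskip
\emph{The set $\cO$ is open.} Let $\cU$ be an open neighborhood of a stable point on which Proposition \ref{prop:local}(i) holds. By Proposition \ref{prop:domain}, $F(\cU)$ is open. So for $x\in\cU$ there are $s>0$ and $z$ with $F(z)=F(x)+s\phi$. Then $z\ge x$ and $z\ne x$, so $x$ is stable. Thus $F(\cU)\subset\cO$.

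\smallskip
\emph{The set $\cO$ is connected, and}
\begin{equation}\label{eq:O}
\cO=F(Y)-(K\setminus\{0\}).
\end{equation}
For $z\in Y$, consider the convex set $\Gamma_z=F(z)-(K\setminus\{0\})$. Suppose that $x_j$ is stable, $F(x_j)\in\Gamma_z$ and $F(x_j)\to g\in\Gamma_z$. Then $x_j\le z$, and a subsequence converges to some $x\le z$ with $F(x)=g$. Since $x\ne z$ and $F(x)\le F(z)$, the point $x$ is stable. So $\cO\cap\Gamma_z$ is both open and closed in $\Gamma_z$, and $\Gamma_z\subset\cO$ as soon as $\Gamma_z$ meets $\cO$. This happens for stable $z$. Since $K$ is generating, any two sets $\Gamma_z$ intersect, so it happens for all $z$. Conversely, if $g\in\cO$, then $g+s\phi\in F(Y)$ for small $s>0$. This proves (\ref{eq:O}), and shows that $\cO$ is a union of pairwise intersecting convex sets.

\smallskip
\emph{The set $\cO$ consists exactly of the points with two preimages.} Let $\cO_2\subset\cO$ be the set of such points. It is open, by Propositions \ref{prop:domain} and \ref{prop:local}. It is closed in $\cO$: if $g\in\cO$ has a single preimage, $F$ is injective near that preimage, and by properness no point near $g$ has two. It is not empty: if $y_2$ is unstable, then $F(y_2)=F(y_2-u_2)-p_2$ has a stable preimage $x$ by (\ref{eq:O}), and $x\le y_2-u_2$, so $x\ne y_2$. Hence $\cO_2=\cO$.

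The open set $F^{-1}(\cO)$ thus splits into the sets $Y_-$ and $Y_+$ of lower and upper preimages. Both are open, by Proposition \ref{prop:local}(i) and (ii). Since $Y$ is connected, $\cO\ne Y$. By (\ref{eq:O}), $F(Y)\ne Y$.

\smallskip
\emph{The normal form.} The set $F(Y)$ is closed, and $F(Y)-K=F(Y)$. Take $g_1\in\cO$, $g_2\notin F(Y)$ and $w\in W$. By Lemma \ref{lem:basic}(ii), for large $s$ there are small $e_1,e_2$ with $w-s\phi\le g_1+e_1$ and $g_2-e_2\le w+s\phi$. So $w-s\phi\in F(Y)$ and $w+s\phi\notin F(Y)$. Hence $h(w)=\max\{s:w+s\phi\in F(Y)\}$ is finite, and
\[ F(Y)=\{w+s\phi:s\le h(w)\},\qquad\cO=\{w+s\phi:s<h(w)\}. \]
The first set is closed and the second is open, so $h$ is continuous. To $y\in Y$ associate
\[ w=\Pi F(y),\qquad t=\pm\sqrt{h(w)-\phi^*(F(y))}, \]
with the sign $\pm$ on $Y_\pm$; elsewhere $t=0$. This defines a continuous bijection $Y\to W\times\RR$. It is proper because $F$ is, and therefore a homeomorphism. Its inverse is the required $\Phi$.
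\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:main}(2):}
If $F$ is injective, use Proposition \ref{prop:domain}. Otherwise there are stable and unstable points, and Propositions \ref{prop:local}(iii) and \ref{prop:fold} apply. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{theo:main}(3):}
Let $I-M\in\BY$ be the noninvertible derivative of $F$ at $y$. Under (H-gap) or (H-lat), $M\in\Nb$. If $I-M$ were injective, it would be open by Proposition \ref{prop:domain}, and so invertible. Under (H-r), $\|Mx\|$ is bounded by a multiple of $\|Tx\|$, so $M$ is compact. In all cases, $Mu=u$ for some $u\ne0$. Applying (E1) to $y+su$ and $y$ with $s\to0$, we find that $u$ or $-u$ lies in $K$, say $u$. By concavity, $F(y\pm u)\le F(y)$. So $y-u$ is stable, $y+u$ is unstable, and Proposition \ref{prop:fold} applies. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{theo:main}(4):}
By Proposition \ref{prop:adapted}, the preimage of $w+\RR\phi$ is the curve $t\mapsto\Psi^{-1}(w,t)$. If $F$ is injective, the height along it is continuous and injective, hence strictly monotone. Otherwise $\Phi^{-1}\circ\Psi^{-1}$ restricts to a homeomorphism $t\mapsto\tau(t)$ of the line $\{w\}\times\RR$, and the height is $h(w)-\tau(t)^2$. \qed

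\section{Optimality: proof of Theorem \ref{theo:sharp}}\label{sec:sharp}

Fix a smooth function $f:\RR\to\RR$ with $1<f'<2$ and $f''>0$.

\begin{lemma}\label{lem:line}
Let $b'<b$, and suppose that a linear map $M\in{\mathscr N}^{b'}$ fixes a vector $v\notin K\cup(-K)$. Then there is a smooth $N\in\Nb$ satisfying (Irr) and (Conv) such that $I-N$ is constant on $\RR v$.
\end{lemma}

\begin{proof}
Functionals in $K^*$ take both signs at $v$. Adding a suitable one to $\phi^*$, we find $\ell>0$ with $\ell(v)=0$. For small $\delta>0$, the map $N(y)=My+\delta f(\ell(y))\phi$ has all the properties, with $Sk=\delta\ell(k)\phi$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:sharp}:}
(1) Take a unit vector $w\in W$ and $p\in K$ such that $g=w-Tw$ satisfies $\pm g\le p$, and $4\kappa\|p\|<b$. By continuity, for some $s$ the vector $v=w-s\phi$ has $d(v)=d(-v)$. Call this number $a$. Then $1=\|\Pi v\|\le4\kappa a$. The Hahn-Banach theorem gives linear functionals $\ell_\pm\le d$ with $\ell_\pm(\pm v)=a$. They are positive, of norm at most one. Set
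\[ By=\frac{\ell_+(y)(p+g)+\ell_-(y)(p-g)}{2a}. \]
For $k\in K$ we have $0\le Bk\le\|k\|p/a$, so $\|B\|<b$. Also $Bv=g=v-Tv$. Apply Lemma \ref{lem:line} to $M=T+B$.

\smallskip
(2) Take disjoint unit vectors $u_1,u_2\in K$ such that $g_i=(u_i-Tu_i)^+$ satisfies $\|g_i\|\le b'<b$. Let $1_i$ be the indicator of $\{u_i>0\}$, and let $\ell_i\in K^*$ have norm one, with $\ell_i(u_i)=1$. Since $0\le g_i\le u_i$, the $g_i$ are disjoint. So the positive operator
\[ By=\ell_1(1_1y)g_1+\ell_2(1_2y)g_2 \]
has norm at most $b'$ on $L^p$. As $(T+B)u_i\ge u_i$, there are functions $0\le m_i\le1$ with $m_i(T+B)u_i=u_i$. The operator $My=\sum_i m_i(T+B)(1_iy)$ satisfies $0\le M\le T+B$ and fixes $u_1-u_2$. Apply Lemma \ref{lem:line}.

\smallskip
(3) Take $b'<b$, $H\in{\mathscr P}^{b'}$ and $v\notin K\cup(-K)$ with $HTv=v$. The compact positive operator $HT$ has spectral radius $r\ge1$. By the Krein-Rutman theorem, $HT\psi=r\psi$ for some $\psi\in K\setminus\{0\}$. For small $\delta>0$, the map $P(y)=Hy+\delta f(\phi^*(y))\psi$ satisfies (r-Hs) and (r-Convs), and
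\[ F(sv+t\psi)=\Big((1-r)t-\delta f\big(s\phi^*(v)+t\phi^*(\psi)\big)\Big)\psi . \]
The $t$-derivative of the coefficient is at most $-\delta\phi^*(\psi)<0$. So the coefficient vanishes on the graph of a smooth function $t(s)$, $s\in\RR$. The vectors $v$ and $\psi$ are independent, so this graph gives a regular curve in $Y$. \qed

\medskip
\noindent{\bf Remark.} The coordinates of Theorem \ref{theo:main}(4) can break down before the fold does. On $\RR^2$ with the maximum norm, let
\[ T=\begin{pmatrix}1/2&1/2\\1/4&3/4\end{pmatrix},\qquad M=\begin{pmatrix}11/12&0\\0&7/6\end{pmatrix}. \]
Then $\phi=(1,1)$, $\phi^*=(1/3,2/3)$, $\beta(T)=1/2$ and $M\in{\mathscr N}^{5/12}$. For small $\delta>0$, the map $N(y)=My+\delta f(\phi^*(y))\phi$ satisfies (H-lat), (Irr) and (Conv). However, $w=(2,-1)$ lies in $W$ and $(I-M)w=\phi/6$, so $\Psi(w)=\Psi(0)$.

\section{Some examples}\label{sec:ex}

\subsection{Markov operators}

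Let $Q$ be an irreducible Markov operator on $L^p$ of an invariant probability measure, $1\le p\le\infty$. Suppose that $T=(I+Q)/2$ has a positive gap. Here $\phi=1$ and $\kappa=1$, and Theorems \ref{theo:main} and \ref{theo:sharp} give $c_0\gamma\le\beta(T)\le4\gamma$. Let $f$ be strictly convex, with
\[ -1/4\le\inf f'<0<\sup f'<\beta(T). \]
Then $N(u)=Tu+f(u)$ satisfies (H-lat), (Conv) and (Irr) with $S=T/2$. The map $F=I-N$ is not injective on constant functions, so it is a downward global fold. No reversibility or regularizing property of $Q$ is needed.

\subsection{The Laplacian with nonvariational perturbations}

For the Laplacian, the constant $\beta$ recovers the full classical range, without the symmetry of linearizations required in Section 3 of \cite{CT}.

\begin{cor}
Let $\Omega\subset\RR^n$ be open, bounded and connected, and let $D\subset L^2(\Omega)$ be the domain of the Dirichlet Laplacian. Let $P:L^2(\Omega)\to L^2(\Omega)$ satisfy (Conv). Suppose that, for some $a\ge 0$ and $b<\lambda_2-\lambda_1$, and for all $u$ and all $k\ge0$,
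\[ P(u+k)-P(u)\ge-ak,\qquad\|(P(u+k)-P(u)-\lambda_1k)^+\|\le b\|k\| . \]
Then $u\mapsto-\Delta u-P(u)$, from $D$ to $L^2(\Omega)$, is a homeomorphism onto an open set or a proper downward global fold.
\end{cor}

\begin{proof}
For $\mu>0$, the operator $T_\mu=\mu(-\Delta-\lambda_1+\mu)^{-1}$ is an isomorphism from $L^2$ onto $D$. On $L^2$ it is positivity improving, has norm one and has a positive gap. Set
\[ N(y)=T_\mu y+\mu^{-1}\big(P(T_\mu y)-\lambda_1T_\mu y\big). \]
For $u=T_\mu y$ we have $-\Delta u-P(u)=\mu(y-N(y))$. The map $N$ belongs to ${\mathscr N}^{b/\mu}$ and satisfies (Conv). For large $\mu$, it satisfies (Irr) with $S=T_\mu/2$. It remains to show that $\mu\beta(T_\mu)>b$ for large $\mu$.

Suppose not, and fix $b'\in(b,\lambda_2-\lambda_1)$. Let $\phi_j$ be an orthonormal basis of eigenfunctions, and set $\nu_j=\lambda_j-\lambda_1$. Along a sequence $\mu\to\infty$ there are disjoint nonnegative unit vectors $u_1^\mu,u_2^\mu$ with
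\[ \sum_j\frac{\mu\nu_j}{\mu+\nu_j}\langle u_i^\mu,\phi_j\rangle^2=\mu\langle u_i^\mu-T_\mu u_i^\mu,u_i^\mu\rangle\le b' . \]
Thus $\sum_{j\ge J}\langle u_i^\mu,\phi_j\rangle^2\le2b'/\min\{\mu,\nu_J\}$ for $J\ge2$, and a subsequence converges in $L^2$ to disjoint unit vectors $u_1,u_2$. By Fatou's lemma, $u_i\in H^1_0(\Omega)$ and $\|\nabla u_i\|^2\le\lambda_1+b'$. Their gradients are orthogonal, so the min-max principle gives $\lambda_2\le\lambda_1+b'$, a contradiction.
\end{proof}

For instance, let $A$ and $B$ be any positive bounded operators on $L^2(\Omega)$. Let $f$ be strictly convex and $g$ convex and nondecreasing, both Lipschitz. The corollary applies to $P(u)=f(u)+A\,g(Bu)$ whenever
\[ (\sup f'-\lambda_1)^++\|A\|\,\|B\|\sup g'<\lambda_2-\lambda_1 . \]

\end{document}
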